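\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newtheorem{bigthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}

\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\begin{document}
\title{Divergence of Riesz--Raikov averages with algebraic ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  For an integer $\theta\ge2$, the Riesz--Raikov theorem states that
  $(1/N)\sum_{n\le N}f(\theta^nx)$ converges almost everywhere for
  every $f\in L^1(\R/\Z)$. In 1990 Bourgain proved the same for every
  algebraic $\theta>1$, provided that $f\in L^2$.

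  We show that Bourgain's theorem is false in $L^1$. It fails whenever
  some power of $\theta$ is conjugate to its inverse, and so for the
  golden ratio, for all real quadratic units greater than 1 and for
  all Salem numbers. For these ratios, the sums can exceed any given
  rate that is $o(N\log\log N)$, and divergence occurs in every Orlicz
  class whose defining function is $o(y\log\log y)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We open with two divergence theorems. Both follow from one estimate
for a finite maximal function, which is stated in Section
\ref{sect:back}.

Let $\T=\R/\Z$. For $\theta>1$ and a function $f$ on $\T$, the
Riesz--Raikov sums are
\begin{equation*}
  S_Nf(x)=\sum_{n=1}^Nf(\theta^nx),\qquad x\in\R.
\end{equation*}
An algebraic number $\theta$ is \emph{reciprocal} if $1/\theta$ is one
of its conjugates. Let $\mathcal R$ be the set of real algebraic
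numbers $\theta>1$ such that $\theta^k$ is reciprocal for some integer
$k\ge1$. This set contains the real quadratic units greater than 1,
such as $(1+\sqrt5)/2$ and $1+\sqrt2$, and it contains the Salem
numbers. It is closed under taking positive rational powers, so it is
dense in $(1,\infty)$.

\begin{bigthm}\label{bigthm:rate}
  Let $\theta\in\mathcal R$ and let $(M_N)$ be positive numbers with
  $M_N=o(N\log\log N)$. There is a non-negative $f\in L^1(\T)$ for
  which
  \begin{equation*}
    \limsup_{N\to\infty}\frac1{M_N}\sum_{n=1}^Nf(\theta^nx)=\infty
    \quad\text{for a.e. }x.
  \end{equation*}
  In particular, the Riesz--Raikov theorem fails in $L^1$ for the
  ratio $\theta$.
\end{bigthm}

\begin{rem*}
  For integer $\theta$, Raikov \cite{Raikov} proved that
  $S_Nf/N\to\int f$ almost everywhere for all $f\in L^1$, and Riesz
  \cite{Riesz} recognized this as a case of the ergodic theorem. For
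  other ratios, multiplication by $\theta$ does not act on $\T$ and
  that argument is unavailable. Bourgain proved convergence for
  $f\in L^2$ when $\theta$ is rational \cite{BourgainProblems} and,
  more generally, when $\theta$ is algebraic \cite{BourgainRR}.
  Lootgieter \cite{Lootgieter} extended the $L^2$ theorem to expanding
  algebraic endomorphisms of $\R^d$. These results leave open whether
  the original hypothesis $f\in L^1$ suffices for algebraic ratios,
  and we know of no earlier answer. Theorem \ref{bigthm:rate} shows
  that it does not. Taking scalar matrices gives the same conclusion
  for Lootgieter's theorem in every dimension.
\end{rem*}

The failure persists under a somewhat stronger integrability
assumption.

\begin{bigthm}\label{bigthm:Orlicz}
  Let $\theta\in\mathcal R$. Let $\Phi\colon[0,\infty)\to[0,\infty)$
  be convex, with $\Phi(0)=0$ and $\Phi(y)=o(y\log\log y)$ as
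  $y\to\infty$. There is a non-negative $f\in L^1(\T)$ with
  $\int\Phi(f)<\infty$ for which
  \begin{equation*}
    \limsup_{N\to\infty}\frac1N\sum_{n=1}^Nf(\theta^nx)=\infty
    \quad\text{for a.e. }x.
  \end{equation*}
\end{bigthm}

Counterexamples along specially constructed lacunary sequences go back
to Erd\H os \cite{Erdos}. In our setting the sequence is a fixed
geometric progression, and Bourgain's theorem rules out a
counterexample in $L^2$. The closest parallel is the theorem of
Buczolich and Mauldin \cite{BM} that Bourgain's ergodic theorem along
the squares fails in $L^1$, although we do not use their construction.

Our method comes from Quas and Wierdl \cite{QW}. To study Khintchine's
averages, they build a bad function in a simple system of
translations and then copy it onto a Rokhlin tower for the maps
$x\mapsto nx\bmod1$. To study ergodic averages along $(k^n)$, they
choose a real number whose multiples by $k^n$ follow prescribed
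periodic patterns modulo 1. In Section \ref{sect:tower} we combine
these two devices into a transference lemma for irrational ratios.

Two more ingredients are needed. For reciprocal $\theta$, a reflection
symmetry produces periodic patterns that vanish exactly on an
arithmetic progression and are very small at most other places
(Section \ref{sect:periodic}). Arranging such patterns on a binary
tree then lets one unit of mass contribute to an average at many
levels of the tree at once (Section \ref{sect:tree}).

\section{Background and Statement of Results}\label{sect:back}

Write $A_Nf=S_Nf/N$. A statement in square brackets stands for 1 if it
is true and for 0 if it is false. We use $|\cdot|$ for Lebesgue
measure and for the size of a finite set. Tori carry their Haar
probability measures, and all intervals have positive length.

Two results from number theory are quoted without proof.

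\begin{fact}\label{fact:nt}\
  \begin{enumerate}
  \item (Kronecker) Let $\beta_1,\ldots,\beta_D$ and
    $\omega_1,\ldots,\omega_D$ be real. Suppose that $\sum
    n_t\omega_t\in\Z$ for all integers $n_1,\ldots,n_D$ with $\sum
    n_t\beta_t=0$. Then for each $\eta>0$ there are arbitrarily large
    real $\alpha$ such that every $\alpha\beta_t+\omega_t$ is within
    $\eta$ of an integer.
  \item (Baker) Let $\zeta$ be an algebraic number of modulus 1 that is
    not a root of unity. There is a $C$ such that $|\zeta^J-1|\ge
    J^{-C}$ for all integers $J\ge2$.
  \end{enumerate}
\end{fact}

For the first statement, see \cite[Chapter III]{Cassels}. The second
follows from \cite[Theorem 3.1]{Baker}, applied to the linear forms
$J\log\zeta-2k\log(-1)$. It is needed only when $\theta$ has a
conjugate on the unit circle, so it plays no part for the golden
ratio.

Here is the main estimate. It implies that the weak $(1,1)$ constant
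of $\max_{N\le H}A_N$ grows at least as fast as $\log\log H$.

\begin{thm}\label{thm:main}
  Let $\theta\in\mathcal R$. There is a $\kappa>0$, depending only on
  $\theta$, with the following property. Given a bounded interval $I$
  and a positive integer $N_0$, for every sufficiently large $H$ there
  is a Borel function $f\colon\T\to[0,H]$ with $\int f\le1$ and
  \begin{equation}\label{eq:main}
    \Bigl|\Bigl\{x\in I\colon \max_{N_0\le N\le H}A_Nf(x)>
    \kappa\log\log H\Bigr\}\Bigr|\ge\kappa|I|.
  \end{equation}
\end{thm}

\begin{rem}\label{rem:power}
  Call an algebraic number \emph{non-degenerate} if no quotient of two
  of its distinct conjugates is a root of unity. We record two simple
  points.
  \begin{itemize}
  \item Positive integer powers of a reciprocal number are reciprocal.
    If the number exceeds 1, then none of these powers is rational,
    since a rational one would equal its own inverse.
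  \item Every $\theta\in\mathcal R$ has a power that is reciprocal and
    non-degenerate. Indeed, choose $k$ so that $\theta^k$ is
    reciprocal and so that $k$ is divisible by the order of each root
    of unity that is a quotient of conjugates of $\theta$.
  \end{itemize}
\end{rem}

\section{Proofs of the divergence theorems}

In this section we assume Theorem \ref{thm:main}. Let
$I_1,I_2,\ldots$ be a list in which each bounded open interval with
rational endpoints appears infinitely often.

\begin{lem}\label{lem:full}
  If $E_m\subset I_m$ and $|E_m|\ge\kappa|I_m|$ for all $m$, then
  almost every real number lies in infinitely many of the $E_m$.
\end{lem}

\begin{proof}
  Let $E=\bigcap_l\bigcup_{m\ge l}E_m$ and let $I$ be an interval in
  the list. For each $l$, the set $I\cap\bigcup_{m\ge l}E_m$ has
  measure at least $\kappa|I|$. Hence $|E\cap I|\ge\kappa|I|$. The
  complement of $E$ therefore has no density points, and so it is
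  null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bigthm:rate}]
  Choose $N_m\ge m+16$ so that $M_N\le4^{-m}N\log\log N$ for all $N\ge
  N_m$. Apply Theorem \ref{thm:main} to $I_m$ and $N_m$. This gives a
  number $H_m$, a function $f_m$, and a set $E_m$ as in
  \eqref{eq:main}. The function $f=\sum_m2^{-m}f_m$ is integrable. For
  $x\in E_m$ there is an $N\in[N_m,H_m]$ such that
  \begin{equation*}
    \frac{S_Nf(x)}{M_N}\ge
    \frac{2^{-m}\kappa N\log\log H_m}{4^{-m}N\log\log N}\ge2^m\kappa.
  \end{equation*}
  Now apply Lemma \ref{lem:full}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bigthm:Orlicz}]
  Apply Theorem \ref{thm:main} to $I_m$ with $N_0=m$, obtaining $H_m$,
  $f_m$ and $E_m$. We take $H_m$ so large that
  $\epsilon_m=m/\log\log H_m$ satisfies
  \begin{equation*}
    0<\epsilon_m\le2^{-m}\quad\text{and}\quad
    \epsilon_m\Phi(H_m)/H_m\le2^{-m}.
  \end{equation*}
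  By convexity, $\Phi(y)\le y\Phi(H_m)/H_m$ for $0\le y\le H_m$. Thus
  both $\epsilon_mf_m$ and $\Phi(\epsilon_mf_m)$ have integral at most
  $2^{-m}$. It follows that $f=\sup_m\epsilon_mf_m$ satisfies $\int
  f\le1$ and $\int\Phi(f)\le1$. For $x\in E_m$ we have
  $A_Nf(x)>\kappa m$ for some $N\ge m$, and Lemma \ref{lem:full}
  finishes the proof.
\end{proof}

\section{Transference to a tower}\label{sect:tower}

\begin{defn*}
  A real sequence $(\omega_t)_{t\in\Z}$ is \emph{admissible} if $\sum
  n_t\omega_t\in\Z$ for every finitely supported integer sequence
  $(n_t)$ with $\sum n_t\theta^{-t}=0$.

  A \emph{model of length $D$} consists of a finite set $W$, an
  admissible sequence $\omega^w$ for each $w\in W$, and Riemann
  integrable functions $F_1,\ldots,F_D\colon\T^W\to[0,D]$ with
  $\sum_t\int F_t\le D$. Writing $\omega_t=(\omega^w_t)_{w\in W}$, we
  define the averages of the model by
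  \begin{equation*}
    \tilde A_N(s,x,z)=\frac1N\sum_{n=1}^N
    F_{s+n}(z+\theta^nx\,\omega_{s+n}),
  \end{equation*}
  where $0\le s<s+N\le D$, $x\in\R$ and $z\in\T^W$.
\end{defn*}

In a model, the starting point $s$ and the coordinates of $z$ can be
chosen at random, independently of $x$. The next lemma recovers this
randomness from $x$ alone.

\begin{lem}\label{lem:transfer}
  Suppose that no positive integer power of $\theta$ is rational. Let
  $I$ be a bounded interval, let $0<\delta\le1/5$, and let a model of
  length $D$ be given. Suppose that for $(s,x,z)$ uniformly
  distributed on $\{0,\ldots,D-1\}\times I\times\T^W$,
  \begin{equation*}
    \Prob\bigl(\tilde A_N(s,x,z)>\Lambda\text{ for some $N$ with }
    N_0\le N\le D-s\bigr)\ge\delta.
  \end{equation*}
  Then there is a Borel function $f\colon\T\to[0,D]$ with $\int f\le1$
  and
  \begin{equation*}
    \Bigl|\Bigl\{x\in I\colon\max_{N_0\le N\le D}A_Nf(x)>\Lambda-1
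    \Bigr\}\Bigr|\ge\frac{\delta^2}3|I|.
  \end{equation*}
\end{lem}

The proof adds one coordinate, whose purpose is to mark out $D$
subsets of $\T$. These take the place of the levels of the Rokhlin
tower in \cite[Section 5]{QW}, and we copy $F_t$ onto the $t$th level.
The levels may overlap, which does no harm because the functions are
non-negative.

\begin{proof}
  Replace the $F_t$ by continuous majorants with values in $[0,D]$ and
  $\sum_t\int F_t\le2D$. The hypothesis on the averages is preserved.
  Choose $0<\eta<\delta/(2D)$ so that moving each coordinate by at
  most $\eta$ changes each $F_t$ by at most 1. Let $R=\sup_{x\in
  I}|x|$. Adjoin a new index $0$ to $W$, with $\omega^0_t=0$ for all
  $t$, and call the enlarged set $W_0$.

  By Fact \ref{fact:nt}(1), for each $w\in W_0$ there are arbitrarily
  large real $\alpha_w$ and integers $k^w_1,\ldots,k^w_D$ such that
  \begin{equation*}
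    |k^w_t-\alpha_w\theta^{-t}-\omega^w_t|\le\eta\theta^{-D}/R
    \qquad(1\le t\le D).
  \end{equation*}
  For $x\in I$ and $0\le s<s+n\le D$, multiplying by $\theta^nx$ gives
  \begin{equation}\label{eq:shadow}
    \bigl|k^w_{s+n}\theta^nx-
    (\alpha_w\theta^{-s}x+\theta^nx\,\omega^w_{s+n})\bigr|\le\eta.
  \end{equation}

  Order $W_0$ in any way. We consider a sequence of choices of the
  $\alpha_w$ along which the first of them tends to infinity, as does
  the ratio of each later one to its predecessor. Every fixed
  non-trivial integer combination of the $\alpha_w$ then tends to
  infinity in absolute value. Let $y$ be uniform on $\T$ and $x$ be
  uniform on $I$. Testing against characters, and using the
  Riemann--Lebesgue lemma, we obtain the following limits in
  distribution.
  \begin{enumerate}
  \item[(a)] For each $t$, the vector $(k^w_ty)_{w\in W_0}$ becomes
    uniform on $\T^{W_0}$.
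  \item[(b)] For each $s$, the pair
    $(x,(\alpha_w\theta^{-s}x)_{w\in W_0})$ becomes uniform on
    $I\times\T^{W_0}$.
  \item[(c)] For $s\ne s'$, the pair
    $(\alpha_0\theta^{-s}x,\alpha_0\theta^{-s'}x)$ becomes uniform on
    $\T^2$.
  \end{enumerate}
  In (a) we used $k^w_t=\alpha_w\theta^{-t}+O(1)$, and in (c) the
  irrationality of $\theta^{s-s'}$.

  Let $Q$ and $Q'$ be the open arcs centered at 0 of lengths
  $\delta/D$ and $2\delta/D$. Define
  \begin{equation*}
    f(y)=\max_{1\le t\le D}\,[k^0_ty\in Q']\,
    F_t\bigl((k^w_ty)_{w\in W}\bigr).
  \end{equation*}
  Bounding the maximum by the sum and using (a), we get $\limsup\int
  f\le4\delta<1$.

  Let $O_s$ be the set of $(x,z)\in I\times\T^W$ such that $\tilde
  A_N(s,x,z)>\Lambda$ for some $N\in[N_0,D-s]$. This set is relatively
  open. Put $z_s(x)=(\alpha_w\theta^{-s}x)_{w\in W}$ and
  \begin{equation*}
    G_s=\{x\in I\colon\alpha_0\theta^{-s}x\in Q
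    \text{ and }(x,z_s(x))\in O_s\}.
  \end{equation*}
  If $x\in G_s$ and $1\le n\le D-s$, then \eqref{eq:shadow} shows that
  $k^0_{s+n}\theta^nx\in Q'$ and that
  \begin{equation*}
    f(\theta^nx)\ge F_{s+n}(z_s(x)+\theta^nx\,\omega_{s+n})-1.
  \end{equation*}
  Thus $\max_{N_0\le N\le D}A_Nf>\Lambda-1$ on $\bigcup_sG_s$. By (b)
  and (c) respectively,
  \begin{equation*}
    \liminf\sum_s\frac{|G_s|}{|I|}\ge\frac\delta D\sum_s\Prob(O_s)
    \ge\delta^2
    \quad\text{and}\quad
    \limsup\sum_{s<s'}\frac{|G_s\cap G_{s'}|}{|I|}\le\frac{\delta^2}2.
  \end{equation*}
  So for a choice far enough along the sequence, $\int f\le1$ and
  $|\bigcup_sG_s|\ge\delta^2|I|/3$.
\end{proof}

\section{Periodic sequences for reciprocal numbers}\label{sect:periodic}

This section contains the arithmetic part of the argument.

\begin{lem}\label{lem:periodic}
  Let $\theta>1$ be reciprocal and non-degenerate, of degree $r$.
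  There is a positive integer $C$ with the following property. For all
  positive integers $J$ and $L$ with $\log J\le L\le J/(2C)$, there is
  an admissible sequence $\gamma$ of period $J$ such that:
  \begin{enumerate}
  \item\label{it:zero} $\gamma_t=0$ whenever $J\mid t$;
  \item\label{it:small} $|\gamma_t|\le\theta^{-2L}$ for $CL\le t\le
    J-CL$;
  \item\label{it:nonzero} every arithmetic progression of $r$ distinct
    integers in $[CL,J-CL]$ contains a $t$ with $\gamma_t\ne0$;
  \item\label{it:gap} if $\gamma_t\ne0$, then $|\gamma_t|\ge C^{-J}$.
  \end{enumerate}
\end{lem}

\begin{rem*}
  For the square of the golden ratio, $\theta=(3+\sqrt5)/2$,
  admissibility means that $\gamma_{t+1}-3\gamma_t+\gamma_{t-1}$ is
  always an integer. One can then take
  \begin{equation*}
    \gamma_0=0,\qquad
    \gamma_t=\frac{\theta^t-\theta^{J-t}}{\theta^J-1}\quad(0<t<J).
  \end{equation*}
  Inverting a polynomial to obtain periodic points that spend most of
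  their time near zero is a standard technique in algebraic dynamics;
  see Lind and Schmidt \cite{LS}. Numerators that compensate for zeros
  on the unit torus are used by Lind, Schmidt and Verbitskiy
  \cite{LSV}. The extra feature needed here is the exact vanishing in
  \eqref{it:zero}, which we get by making the sequence odd.
\end{rem*}

\begin{proof}
  Throughout, $\zeta$ ranges over the conjugates of $\theta$. None of
  them is a root of unity, and they fall into pairs
  $\{\zeta,1/\zeta\}$. So $r=2g$ is even. Dividing the primitive
  minimal polynomial of $\theta$ by $T^g$ gives a Laurent polynomial
  \begin{equation*}
    P(T)=\sum_{|k|\le g}p_kT^k,\qquad p_k=p_{-k}\in\Z.
  \end{equation*}

  We first find a polynomial that is small at the conjugates of
  modulus 1. These form at most $g-1$ complex conjugate pairs.
  Consider the $(A+1)^r$ polynomials of degree less than $r$ with
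  coefficients in $\{0,\ldots,A\}$. Their vectors of values at these
  conjugates lie in a ball of radius $O(A)$ in a real space of
  dimension at most $r-2$. For large $A$, the pigeonhole principle
  gives two of them whose difference $u\ne0$ satisfies
  $|u(\zeta)|\le1/2$ whenever $|\zeta|=1$. As $\deg u<r$, no conjugate
  of $\theta$ is a root of $u$.

  Let $m$ be a positive integer, to be chosen in terms of $\theta$,
  and define
  \begin{equation*}
    v(T)=(T-T^{-1})\bigl(u(T)u(T^{-1})\bigr)^{mL},\qquad
    \gamma_t=\frac1J\sum_{\xi^J=1}\frac{v(\xi)}{P(\xi)}\,\xi^{-t}.
  \end{equation*}
  We have $v(1/T)=-v(T)$ and $P(1/T)=P(T)$. Replacing $\xi$ by $1/\xi$
  therefore gives $\gamma_{-t}=-\gamma_t$. Together with periodicity,
  this proves \eqref{it:zero}.

  Next,
  \begin{equation}\label{eq:rec}
    \sum_kp_k\gamma_{t+k}=\frac1J\sum_{\xi^J=1}v(\xi)\xi^{-t}\in\Z,
  \end{equation}
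  because the middle expression is a sum of coefficients of $v$. This
  is a circulant system of $J$ equations with integer coefficients.
  Its determinant $\prod_\xi P(\xi)$ is non-zero and has modulus at
  most $(\sum|p_k|)^J$. By Cramer's rule the $\gamma_t$ are rational,
  and \eqref{it:gap} holds if $C\ge\sum|p_k|$.

  If $\sum n_t\theta^{-t}=0$, then by Gauss's lemma $\sum n_tT^t$ is a
  multiple of $P$ in $\Z[T,T^{-1}]$. Hence $\sum n_t\gamma_t$ is an
  integer combination of the quantities \eqref{eq:rec}, and $\gamma$
  is admissible.

  For the remaining properties we need another formula for $\gamma_t$.
  The exponents in $v$ lie in $[-d,d]$, where $d=rmL$. If $d\le t\le
  J-d$, the rational function
  \begin{equation*}
    \frac{v(T)\,T^{J-t-1}}{P(T)(T^J-1)}
  \end{equation*}
  is regular at 0 and is $O(|T|^{-2})$ at infinity, so its residues
  sum to zero. The residues at the $J$th roots of unity sum to
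  $\gamma_t$. It follows that
  \begin{equation}\label{eq:exp}
    \gamma_t=\sum_\zeta a_\zeta\zeta^{-t}\quad(d\le t\le J-d),
    \qquad a_\zeta=\frac{v(\zeta)}{\zeta P'(\zeta)(\zeta^{-J}-1)}\ne0.
  \end{equation}
  We take $C\ge rm$, so that \eqref{eq:exp} applies throughout
  $[CL,J-CL]$. For each $h\ge1$ the $r$ numbers $\zeta^{-h}$ are
  distinct, by non-degeneracy. Their Vandermonde matrix is invertible,
  so the sum in \eqref{eq:exp} cannot vanish at all of
  $t,t+h,\ldots,t+(r-1)h$. This proves \eqref{it:nonzero}.

  If $|\zeta|=1$, then Fact \ref{fact:nt}(2) and $\log J\le L$ give
  \begin{equation*}
    |a_\zeta|\le C_14^{-mL}J^{C_1}\le C_1(4^{-m}e^{C_1})^L,
  \end{equation*}
  where $C_1$ depends only on $\theta$. Fix $m$ so that this is at
  most $\theta^{-2L}/r$ for every $L\ge1$. With $m$ fixed, there are
  constants $C_2$ and $\rho<1$, depending only on $\theta$, such that
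  for $|\zeta|\ne1$,
  \begin{equation*}
    |a_\zeta\zeta^{-t}|\le C_2^L\rho^{\min(t,J-t)}.
  \end{equation*}
  Choosing $C$ so that also $C_2\rho^C\le\theta^{-2}/r$ gives
  \eqref{it:small}.
\end{proof}

\section{A model with large averages}\label{sect:tree}

\begin{prop}\label{prop:model}
  Let $\theta>1$ be reciprocal and non-degenerate, of degree $r$, and
  let $I$ be a bounded interval. For every sufficiently large integer
  $j$ there is a model of length $D=2^{4j2^j}$ such that, with
  $(s,x,z)$ distributed as in Lemma \ref{lem:transfer},
  \begin{equation*}
    \Prob\Bigl(\tilde A_N(s,x,z)>\frac j{48r}-1
    \text{ for some $N$ with }4^j\le N\le D-s\Bigr)\ge\frac1{100r}.
  \end{equation*}
\end{prop}

Informally, the coordinates of $z$ act as coins that select a leaf in
a binary tree of depth $j$, and the leaf determines the length of the
average. The terms of that average see translated copies of the coins.
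Lemma \ref{lem:periodic} lets us arrange that, wherever the selected
path turns right, many terms follow the path to that point and then
turn left. Each right turn thus adds a constant to the average. The
gain of a logarithm in the number of leaves is analogous to that in
Menshov's example for orthogonal series \cite{Menshov}.

\begin{proof}
  Let $C$ be as in Lemma \ref{lem:periodic} and let $R=\sup_{x\in
  I}|x|$. Put
  \begin{equation*}
    K=2^j,\qquad B=4^j,\qquad J_i=B^{2i},\qquad L_i=B^{2i+1},
  \end{equation*}
  so that $D=J_K$. For $1\le b<K$, let $\gamma^b$ be the sequence
  given by Lemma \ref{lem:periodic} for $J=J_b$ and
  $L=L_{b-1}=J_b/B$. The hypotheses of the lemma hold once $B\ge2C$.

  \smallskip\noindent\emph{The model.}
  Repeatedly halving $\{0,\ldots,K-1\}$ produces a binary tree whose
  leaves are singletons. By a \emph{node} we mean a set
  $V=\{a,\ldots,c-1\}$ in this tree that is not a leaf. Its children
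  are $V^-=\{a,\ldots,b-1\}$ and $V^+=\{b,\ldots,c-1\}$, where
  $b=(a+c)/2$. We write $b(V)$ and $c(V)$ for $b$ and $c$.

  Let $W$ be the set of pairs $(V,q)$, where $V$ is a node and $1\le
  q\le D/J_{c(V)}$. Set $\omega^{(V,q)}=\gamma^{b(V)}$. For $z\in\T^W$
  and $1\le t\le D$, let $z_V(t)$ be the coordinate of $z$ with index
  $(V,\lceil t/J_{c(V)}\rceil)$. The \emph{descent for $(t,z)$} starts
  at the root. From a node $V$ it moves to $V^-$ if
  $z_V(t)\in[0,1/2)$, and to $V^+$ otherwise. Let $\iota_t(z)$ be the
  leaf where it ends, and define
  \begin{equation*}
    F_t(z)=\sum_{h=0}^{K-1}J_h\,[J_h\mid t]\,[\iota_t(z)=h].
  \end{equation*}
  These are step functions with values in $[0,D]$. Each leaf has
  probability $1/K$, and each $J_h$ divides $D$, so $\sum_t\int
  F_t=D$. We have defined a model.

  \smallskip\noindent\emph{Choosing the length of the average.}
  Call $s$ \emph{good} if its distance from $J_b\Z$ is at least
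  $(C+1)L_{b-1}$ for every $1\le b\le K$. The proportion of
  $s\in\{0,\ldots,D-1\}$ that are not good is at most $2(C+1)K/B$,
  which is less than $1/2$ for large $j$. It therefore suffices to fix
  a good $s$ and to obtain probability at least $1/(50r)$ with respect
  to $(x,z)$.

  Let
  \begin{equation*}
    i=\iota_{s+1}(z)\quad\text{and}\quad N=L_i.
  \end{equation*}
  Then $N\ge4^j$, and goodness with $b=K$ gives $s+N\le D$. Let
  $\mathcal P$ be the set of the $j$ nodes that contain $i$, and put
  $y_V=z_V(s+1)$ for $V\in\mathcal P$. Let $\mathcal G$ be the
  $\sigma$-algebra generated by $i$ and these $j$ coordinates.
  Conditionally on $\mathcal G$, the point $x$ and the other
  coordinates of $z$ are independent and uniformly distributed. Call
  $z$ \emph{safe} if each $y_V$ is at distance more than
  $R\theta^{-B}$ from both $0$ and $1/2$ in $\T$. The probability that
  $z$ is not safe is at most $4jR\theta^{-B}$.

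  For $1\le n\le N$ we write $t=s+n$ and $z^n=z+\theta^nx\,\omega_t$,
  so that $\tilde A_N=(1/N)\sum_nF_t(z^n)$. If $V\in\mathcal P$, then
  $N\le L_{c(V)-1}$. Since $s$ is good, no multiple of $J_{c(V)}$ lies
  in $[s,s+N]$. Consequently
  \begin{equation}\label{eq:coin}
    z^n_V(t)=y_V+\theta^nx\,\gamma^{b(V)}_t\qquad(V\in\mathcal P).
  \end{equation}

  We claim the following.
  \begin{quote}
    If $z$ is safe, $U\in\mathcal P$, and $J_h\mid t$ for some $h\in
    U$, then the descent for $(t,z^n)$ passes through $U$.
  \end{quote}
  To prove this, let $V$ be a node that strictly contains $U$, and let
  $b=b(V)$. If $U\subset V^+$, then $b\le h$. So $J_b\mid t$ and
  $\gamma^b_t=0$, by Lemma \ref{lem:periodic}\eqref{it:zero}. If
  $U\subset V^-$, then $i<b$ and $n\le L_{b-1}$. In this case $t$ is
  at distance at least $CL_{b-1}$ from $J_b\Z$, and Lemma
  \ref{lem:periodic}\eqref{it:small} gives
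  \begin{equation*}
    |\theta^nx\,\gamma^b_t|\le R\theta^{-L_{b-1}}\le R\theta^{-B}.
  \end{equation*}
  In both cases, \eqref{eq:coin} shows that $z^n_V(t)$ and $y_V$ lie
  in the same half of $\T$. The claim follows.

  \smallskip\noindent\emph{The contribution of a right turn.}
  Let $\mathcal P^+$ be the set of $U\in\mathcal P$ with $i\in U^+$.
  For $U\in\mathcal P^+$ and $h\in U^-$, put
  \begin{align*}
    \chi^U_n&=\bigl[\,y_U+\theta^nx\,\gamma^{b(U)}_t\bmod1<1/2\,\bigr],\\
    \psi^U_{n,h}&=[\,\text{the descent for $(t,z^n)$, if started at
      $U^-$, ends at $h$}\,],
  \end{align*}
  and define
  \begin{equation*}
    Y_U=\frac1N\sum_{n=1}^N\sum_{h\in U^-}
    J_h\,[J_h\mid t]\,\chi^U_n\psi^U_{n,h},
    \qquad Y=\sum_{U\in\mathcal P^+}Y_U.
  \end{equation*}
  Suppose that $z$ is safe. By the claim and \eqref{eq:coin}, a
  non-zero term in $Y_U$ has $\iota_t(z^n)=h$. Moreover, the sets
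  $U^-$ for $U\in\mathcal P^+$ are disjoint. Hence
  \begin{equation}\label{eq:lower}
    \tilde A_N(s,x,z)\ge Y\quad\text{whenever $z$ is safe.}
  \end{equation}

  We next show that $Y$ is close to $\bar Y=\E(Y\mid\mathcal G,x)$.
  Condition on $\mathcal G$ and $x$, fix $U\in\mathcal P^+$, and write
  $b=b(U)$. Then $b\le i$, so $N$ is a multiple of $BJ_b$. The
  $\chi^U_n$ are now constants. Each $\psi^U_{n,h}$ depends only on
  the coordinates $z_V(t)$ with $V\subset U^-$, and it has mean
  $1/|U^-|$. So $Y_U$ has conditional mean
  \begin{equation}\label{eq:mean}
    \bar Y_U=\frac1{|U^-|}\sum_{h\in U^-}\frac{J_h}N
    \sum_{n=1}^N[J_h\mid t]\,\chi^U_n.
  \end{equation}
  This lies in $[0,1]$, because each $J_h$ that occurs divides $N$.

  Group the terms of $Y_U$ according to the value of $\lceil
  t/J_b\rceil$. For nodes $V\subset U^-$ we have $J_{c(V)}\mid J_b$.
  Different groups therefore depend on disjoint sets of coordinates,
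  and they are conditionally independent. The contribution of each
  group lies between 0 and $KJ_b/N\le K/B=2^{-j}$. The conditional
  variance of $Y_U$ is thus at most $2^{-j}\bar Y_U\le2^{-j}$. Summing
  over $U$, we find
  \begin{equation}\label{eq:close}
    \E|Y-\bar Y|\le j2^{-j/2}.
  \end{equation}

  \smallskip\noindent\emph{Averaging over $x$.}
  Now condition on $\mathcal G$ only. Keep $U$ and $b$ as above, and
  let $h\in U^-$. The multiples of $J_h$ in $[CL_{b-1},J_b-CL_{b-1}]$
  form an arithmetic progression with at least $(1-2C/B)J_b/J_h$
  terms, and $J_b/J_h\ge B^2$. By Lemma
  \ref{lem:periodic}\eqref{it:nonzero}, for large $j$ the sequence
  $\gamma^b$ is non-zero at no fewer than $J_b/(2rJ_h)$ of them.

  The range $N/2<n\le N$ consists of $N/(2J_b)$ complete periods. It
  therefore contains at least $N/(4rJ_h)$ values of $n$ with $J_h\mid
  t$ and $\gamma^b_t\ne0$. For these $n$, Lemma
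  \ref{lem:periodic}\eqref{it:gap} gives
  \begin{equation*}
    |\theta^n\gamma^b_t|\ge(\theta^{B/2}/C)^{J_b}\ge1/|I|
  \end{equation*}
  when $j$ is large. As $x$ runs over $I$, the number
  $y_U+\theta^nx\,\gamma^b_t$ then runs over an interval of length at
  least 1. At least a third of any such interval lies in $[0,1/2)+\Z$,
  so $\E(\chi^U_n\mid\mathcal G)\ge1/3$. Substituting in
  \eqref{eq:mean}, we obtain
  \begin{equation*}
    \E(\bar Y_U\mid\mathcal G)\ge\frac1{12r}.
  \end{equation*}

  The expected size of $\mathcal P^+$ is $j/2$, so $\E\bar Y\ge
  j/(24r)$. Since $0\le\bar Y\le j$, it follows that $\bar Y>j/(48r)$
  with probability at least $1/(48r)$. By \eqref{eq:lower},
  \eqref{eq:close} and Markov's inequality,
  \begin{equation*}
    \Prob\Bigl(\tilde A_N>\frac j{48r}-1\Bigr)\ge
    \frac1{48r}-j2^{-j/2}-4jR\theta^{-B}.
  \end{equation*}
  The right side exceeds $1/(50r)$ for large $j$. All the requirements
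  on $j$ have depended only on $\theta$ and $I$, so the proof is
  complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  By Remark \ref{rem:power}, there is a $k$ such that
  $\Theta=\theta^k$ is reciprocal and non-degenerate, and no positive
  integer power of $\Theta$ is rational. Let $r$ be its degree and let
  $\delta=1/(100r)$. Take $j=\lfloor\log\log H\rfloor$ and
  $D=2^{4j2^j}$. Since $\log D=o(e^j)$, for large $H$ we have $kD\le
  H$ and $4^j\ge N_0$.

  Apply Proposition \ref{prop:model} and then Lemma
  \ref{lem:transfer}, both with the ratio $\Theta$. We obtain a
  function $f\colon\T\to[0,D]$ with $\int f\le1$ and a subset of $I$
  of measure at least $\delta^2|I|/3$. For each $x$ in this subset
  there is an $N\in[N_0,D]$ such that
  \begin{equation*}
    \frac1{kN}\sum_{n=1}^{kN}f(\theta^nx)\ge
    \frac1{kN}\sum_{n=1}^Nf(\Theta^nx)>
    \frac1k\Bigl(\frac j{48r}-2\Bigr)\ge\frac\delta k\log\log H,
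  \end{equation*}
  the last inequality holding for large $H$. The theorem follows with
  $\kappa=\min(\delta/k,\delta^2/3)$.
\end{proof}

\section{Questions and Remarks}

\begin{rem}
  The set $\mathcal R$ is countable and our counterexamples are
  non-negative. Adding them with small enough positive coefficients
  gives a single $f\in L^1$ for which the conclusion of Theorem
  \ref{bigthm:rate} holds for every $\theta\in\mathcal R$.
\end{rem}

\begin{rem}
  Our argument does not determine all the algebraic ratios for which
  the $L^1$ theorem fails. Reciprocity is used to prove Lemma
  \ref{lem:periodic}, and some hypothesis is needed there. For example,
  if $\theta$ is an integer, an admissible sequence satisfies
  $\gamma_{t-1}\equiv\theta\gamma_t\pmod1$. Property \eqref{it:zero}
  then forces every term to be an integer, so that \eqref{it:small}
  and \eqref{it:nonzero} cannot both hold.
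\end{rem}

\begin{quest}
  Does the Riesz--Raikov theorem hold in $L^1$ for an algebraic ratio
  that has neither a rational power nor a reciprocal power? Two test
  cases are $2+\sqrt2$ and the real root of $x^3=x+1$.
\end{quest}

We have not shown that the double logarithm in Theorems
\ref{bigthm:rate} and \ref{bigthm:Orlicz} is optimal.

\begin{quest}
  Let $\theta$ be the golden ratio. Does $A_Nf$ converge almost
  everywhere for every $f\in L\log\log L$? Is $S_Nf=o(N\log\log N)$
  almost everywhere for every $f\in L^1$?
\end{quest}

\begin{thebibliography}{99}

\bibitem{Baker}
A. Baker, \emph{Transcendental Number Theory}, Cambridge University
Press, 1975.

\bibitem{BourgainProblems}
J. Bourgain, \emph{Problems of almost everywhere convergence related
to harmonic analysis and number theory}, Israel J. Math. \textbf{71}
(1990), 97--127.

\bibitem{BourgainRR}
J. Bourgain, \emph{The Riesz--Raikov theorem for algebraic numbers},
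Festschrift in honor of I. I. Piatetski-Shapiro, Part II, Israel Math.
Conf. Proc. \textbf{3}, Weizmann, Jerusalem, 1990, 1--45.

\bibitem{BM}
Z. Buczolich and R. D. Mauldin, \emph{Divergent square averages}, Ann.
of Math. (2) \textbf{171} (2010), 1479--1530.

\bibitem{Cassels}
J. W. S. Cassels, \emph{An Introduction to Diophantine Approximation},
Cambridge University Press, 1957.

\bibitem{Erdos}
P. Erd\H os, \emph{On the strong law of large numbers}, Trans. Amer.
Math. Soc. \textbf{67} (1949), 51--56.

\bibitem{LS}
D. Lind and K. Schmidt, \emph{Homoclinic points of algebraic
$\Z^d$-actions}, J. Amer. Math. Soc. \textbf{12} (1999), 953--980.

\bibitem{LSV}
D. Lind, K. Schmidt and E. Verbitskiy, \emph{Homoclinic points, atoral
polynomials, and periodic points of algebraic $\Z^d$-actions}, Ergodic
Theory Dynam. Systems \textbf{33} (2013), 1060--1081.

\bibitem{Lootgieter}
J.-C. Lootgieter, \emph{Le th\'eor\`eme de Riesz--Raikov--Bourgain
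pour un endomorphisme alg\'ebrique de $\R^p$}, Ann. Inst. Fourier
(Grenoble) \textbf{57} (2007), 45--126.

\bibitem{Menshov}
D. Menchoff, \emph{Sur les s\'eries de fonctions orthogonales}, Fund.
Math. \textbf{4} (1923), 82--105.

\bibitem{QW}
A. Quas and M. Wierdl, \emph{Rates of divergence of nonconventional
ergodic averages}, arXiv preprint, September 2004; Ergodic Theory
Dynam. Systems \textbf{30} (2010), 233--262.

\bibitem{Raikov}
D. A. Raikov, \emph{On some arithmetical properties of summable
functions}, Mat. Sb. \textbf{1(43)} (1936), 377--384.

\bibitem{Riesz}
F. Riesz, \emph{Sur la th\'eorie ergodique}, Comment. Math. Helv.
\textbf{17} (1945), 221--239.

\end{thebibliography}

\end{document}
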